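\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm,slashed}
\begin{document}

\title{Factorization and relativistic corrections for the nonleptonic charmless decays of the $B_c$ meson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decays $B_c\to M_1M_2$ into two light mesons are studied with NRQCD and SCET. An earlier analysis in this framework found five leading amplitudes and expected three of them to need new nonperturbative functions. We show that none does. The pinch surfaces are classified to all orders in $\alpha_s$, and the on-shell charm region is not among them. The two color-octet amplitudes are absent for flavor-nonsinglet mesons and power suppressed otherwise. The leading-power amplitude, including its strong phase, is thus fixed by $f_{B_c}$, twist-two distribution amplitudes and perturbative kernels. We compute the $O(\alpha_s)$ kernel for arbitrary relative momentum $\bm q$ of the heavy quarks, and give the $O(v^2)$ correction in closed form for all Gegenbauer moments. For $\langle\bm q^2\rangle=1~\mathrm{GeV}^2$ it halves the branching ratios.
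\end{abstract}
\maketitle

\section{Introduction}

The $B_c$ meson carries two different heavy flavors and can decay only weakly. In the charmless channels $B_c\to M_1M_2$, with $M_{1,2}$ light pseudoscalar or vector mesons, both heavy quarks must disappear. These channels therefore isolate weak annihilation. They have not yet been observed~\cite{LHCb}.

Descotes-Genon \emph{et al.}~\cite{DG} derived the one-gluon amplitude for heavy quarks at rest and presented it as a model. Wang~\cite{Wang} studied its imaginary part and smeared it with model distributions in one momentum fraction. The pQCD calculations~\cite{pQCD} are also of leading order in $\alpha_s$.

The question of factorization was taken up by Ju \emph{et al.}~\cite{Ju}. Combining nonrelativistic QCD (NRQCD)~\cite{BBL} with soft-collinear effective theory (SCET), they found five leading amplitudes. Two of them, $A_{wA}^2$ and $A_{wB}^2$, factorize into a hard kernel and wave functions. The other three were expected not to. In $A_c^0$, the $c$ quark from the $b$ decay is nearly on shell and exchanges soft gluons before it annihilates the spectator. In $A_{wC}^2$ and $A_{wD}^2$, a soft gluon turns a collinear gluon into a meson. Only $A_{wB}^2$ was evaluated.

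In this work we obtain three results, which to our knowledge are new.
\begin{enumerate}
\item To all orders in $\alpha_s$, the on-shell charm region is not pinched, so $A_c^0$ is a short-distance contribution.
\item $A_{wC}^2$ and $A_{wD}^2$ vanish at leading power. The whole leading-power amplitude then factorizes as in Eq.~\eqref{fact}.
\item The $O(\alpha_s)$ kernel is found exactly in the relative momentum of the heavy quarks, Eq.~\eqref{exact}. Its $O(v^2)$ term is integrated in closed form.
\end{enumerate}

Factorization is known for exclusive quarkonium decays~\cite{DM} and for related production processes~\cite{BGL}. The additional difficulty here is that the $b$ quark can decay into an on-shell heavy quark. That charm thresholds need not spoil a short-distance treatment was argued for charming penguins in Ref.~\cite{duality}. The local annihilation operators were constructed for $B$ decays in Ref.~\cite{ALRS}.

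Section~\ref{theory} contains the derivations and Sec.~\ref{num} the numerical results. The integrals are collected in the Appendix.

\section{Theoretical Details}\label{theory}

We first fix the framework. We then treat the amplitudes $A_c$, which have a second hard vertex, and the amplitudes $A_w$, which have only the weak one. Finally we calculate the hard kernel.

\subsection{Framework and Power Counting Rules}

The weak Hamiltonian, with $q=d,s$, is
\begin{equation}
H_W=\frac{G_F}{\sqrt2}V_{cb}V_{uq}^*\big[C_1(\bar c_\alpha b_\alpha)_{V-A}(\bar q_\beta u_\beta)_{V-A}+C_2(\bar c_\alpha b_\beta)_{V-A}(\bar q_\beta u_\alpha)_{V-A}\big]+\mathrm{h.c.}
\end{equation}
The light quarks are massless. Both $m_b$ and $m_c<m_b$ are large, with $z_Q=m_Q/(m_b+m_c)$ fixed. The $B_c$ has mass $M$, and the final mesons have momenta $p_{1,2}=\frac M2(1,0,0,\pm1)$ along $n$ and $\bar n$.

Let $\Lambda_H$ be the hadronic scale, and let $\Lambda_s\ll M$ be the largest of $m_cv$, $m_cv^2$ and $\Lambda_H$. We set $\lambda^2=\Lambda_s/M$. In $\mathrm{SCET_I}$ the collinear building blocks are the quark field $q_n$, the gluon field $B_n^\perp$ and the derivative $\mathcal P_\perp$, each of order $\lambda$. A soft gluon field or derivative is of order $\lambda^2$, and a soft quark field is of order $\lambda^3$.

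We use three published results.

(i) At a pinch, the vertices of a graph can be placed in space-time so that each line is of one of three types~\cite{CN}. A \emph{contracted} line has coinciding ends. A \emph{soft} line is massless, has zero momentum and may join any two points. A \emph{propagating} line is on shell with positive energy, and its ends are separated by a positive multiple of its momentum. Away from such configurations the contours can be deformed.

(ii) Soft Wilson lines remove all soft--collinear interactions from the leading SCET Lagrangian. They cancel in a color-singlet product of collinear fields of one direction~\cite{BPS1}. They also contain the Glauber exchanges between partons that leave the hard vertex~\cite{RS}.

(iii) When a time-ordered product in $\mathrm{SCET_I}$ is matched onto $\mathrm{SCET_{II}}$, each uncontracted collinear building block is lowered from $\lambda$ to $\Lambda_H/M$~\cite{BPS2}. This is a factor $\Lambda_H/(\lambda M)\lesssim\lambda$.

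The derivation has the status usual for a perturbative factorization theorem. It holds order by order in $\alpha_s$, and it assumes that NRQCD and SCET reproduce the neighborhoods of the pinch surfaces. The distribution amplitudes are taken to be analytic for $0<x<1$.

\subsection{The contributions of $A_c$}\label{Ac}

Consider any graph with one insertion of $H_W$. The $b$ and $\bar c$ enter at rest, so that $M=m_b+m_c$. The outgoing partons have momenta $x_ip_1$ and $y_jp_2$, and the fractions are integrated over. Taking one leg per meson covers the case in which each meson is created by a local current.

Suppose that the integral is pinched, and place the vertices at points $X=(t,\bm X_\perp,X_3)$ as in (i). Legs with zero fraction are soft and can be dropped. The Landau equations for the other $x_i$ say that $p_1\cdot X$ is the same at all vertices where a parton of $M_1$ leaves. The same holds for $p_2$ and $M_2$. We choose the origin so that these vertices lie on $X_3=t$ and $X_3=-t$, respectively.

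Extend the incoming legs to $t=-\infty$ and the outgoing legs to $t=+\infty$. We call a set of vertices joined by contracted lines a cluster. The result is a finite set of straight world lines, with four-momentum conserved at each cluster and total energy $M$ at each time.

As in the virial theorem, we consider the second moments of the energy,
\begin{equation}
I(t)=\sum E\,X_3^2,\qquad I_\perp(t)=\sum E\,\bm X_\perp^2 ,
\end{equation}
summed over the lines present at time $t$. These functions are continuous across a cluster by energy conservation. Their derivatives, $I'=2\sum k_3X_3$ and $I_\perp'=2\sum\bm k_\perp\cdot\bm X_\perp$, are continuous by momentum conservation. Between clusters,
\begin{equation}\label{convex}
0\le I''=2\sum\frac{k_3^2}{E}\le2M,\qquad I_\perp''=2\sum\frac{\bm k_\perp^2}{E}\ge0 .
\end{equation}
At early times $I$ and $I_\perp$ are constant. At late times $I_\perp$ is constant and $I=Mt^2$. The classification follows in four steps.

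\begin{enumerate}
\item \emph{Transverse motion.} $I_\perp$ is convex and has zero slope at both ends. Hence $I_\perp''=0$, and every line has $\bm k_\perp=0$.

\item \emph{Negative times.} By Eq.~\eqref{convex}, $g(t)=Mt^2-I(t)$ is convex. It vanishes at late times, so $g\ge0$ everywhere. At $t=0$ this gives $I(0)=0$. But $I$ is nonnegative, convex and initially constant, hence nondecreasing. Thus $I=0$ for all $t\le0$, and every line at $t<0$ is at rest at $X_3=0$. Such a line is a heavy quark or antiquark.

\item \emph{Positive times.} The convex function $g\ge0$ vanishes at $t=0$ and at late times, so it vanishes for all $t\ge0$. Then $I''=2M$, which forces $|k_3|=E$ on every line. All lines at $t>0$ are therefore massless and parallel to $p_1$ or $p_2$. Moreover,
\[
\sum E\,(X_3-t\,\mathrm{sgn}\,k_3)^2=I-tI'+Mt^2=0 ,
\]
so the two groups of lines never meet again.

\item \emph{Flavor.} No heavy flavor is present at $t>0$, so $H_W$ acts at $t\le0$. Before it acts, the lines carry the flavor $b\bar c$ and have total mass $m_b+m_c$. They are therefore exactly one $b$ and one $\bar c$. If $H_W$ acted at $t<0$, the lines after it would be heavy quark--antiquark pairs at rest. Since $2m_b>M$, this needs $m_b+m_c=2jm_c$ for an integer $j$. Otherwise $H_W$ acts at $t=0$. Any cluster at $t=0$ that emits energetic partons absorbs a heavy line and emits none. It must contain $H_W$, so there is only one such cluster.
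\end{enumerate}

In summary, we have proved the following.

\emph{Unless $m_b/m_c$ is an odd integer, every pinch surface has a single hard annihilation vertex. It contains $H_W$ and absorbs both heavy quarks. Before it, only the $b$ and $\bar c$ propagate, at rest. After it, only massless partons parallel to $p_1$ or $p_2$ propagate. All other pinched lines are soft.}

In particular, no pinch surface contains a charm quark that propagates from the weak vertex to a second vertex. This holds with any number of gluon exchanges. Thus $A_c^0$ belongs to the hard kernel and defines no soft function. The kernel may be singular at interior values of the momentum fractions, but these singularities are avoided by deforming the convolution contours.

The lowest order shows how this works. The charm propagator has the denominator $M^2[xy-z_c(x+y)]+i0$. It vanishes on the hyperbola $(x-z_c)(y-z_c)=z_c^2$, which touches the $c\bar c$ threshold $xyM^2=4m_c^2$ at $x=y=2z_c$. This is the point singled out in Ref.~\cite{Ju}. On the hyperbola $x,y>z_c$. The shift $x\to x+i\delta\,x(1-x)$, $y\to y+i\delta\,y(1-y)$, with $\delta>0$, therefore gives both the denominator and $xyM^2-4m_c^2$ a positive imaginary part of order $M^2$.

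The excluded mass ratios put the $B_c$ at the threshold for four or more charm quarks. Creating the extra pair and annihilating all of them costs at least $\alpha_s^3$. We do not treat that configuration, and it does not affect the kernel calculated below.

\subsection{The leading contributions of $A_w$}

By Sec.~\ref{Ac}, $H_W$ is matched onto currents with one heavy bilinear $\chi_{\bar c}^\dagger\Gamma\psi_b$, collinear fields in the two directions, and possibly soft fields.

Fix one direction. Let $\lambda^{N_J}$ be the order of its fields in the current, and $\lambda^{N_{\mathcal L}}$ the total order of its subleading Lagrangian insertions. Let $N_U$ be the number of uncontracted building blocks that create the meson. They must form a color singlet with an even number of quark fields, so $N_U\ge2$. By (iii), the size of this sector relative to $(N_J,N_{\mathcal L},N_U)=(2,0,2)$ is at most $\lambda^w$, where
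\begin{equation}
w=N_J+N_{\mathcal L}+N_U-4 .
\end{equation}

We need two properties of $w$. The first is $w\ge0$. Indeed, $N_J\ge1$ because the sector carries a large momentum. If $N_{\mathcal L}=0$, then by (ii) the fields in the current must already form a color singlet, so $N_J\ge2$.

The second is
\begin{equation}\label{parity}
w\equiv n_q\pmod 2 ,
\end{equation}
where $n_q$ is the number of quark fields of this direction in the current. This extends an observation made for particular operator products in Refs.~\cite{BPS2,Ju}. To derive it, reverse the sign of the transverse collinear gluon fields, derivatives and coordinates of this sector, and leave all quark fields unchanged. The leading Lagrangian is invariant.

In any Lagrangian term the number of quark fields is even, and each has odd order in $\lambda$. The only other objects of odd order are the reversed ones. A term of relative order $\lambda^k$ therefore acquires the sign $(-1)^k$. Likewise, the current acquires $(-1)^{N_J-n_q}$ and the uncontracted operator acquires $(-1)^{N_U}$. The matching coefficient vanishes unless the product of the signs is $+1$, which is Eq.~\eqref{parity}.

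The total suppression of a term is $w_n+w_{\bar n}$ plus the order of the soft objects in the current. This number is even, by Eq.~\eqref{parity} and because the current has an even number of light-quark fields. All corrections are thus $O(\lambda^2)$. At leading power the current has no soft object, and $w=0$ in both directions. This leaves $N_U=2$ and three cases.

\begin{enumerate}
\item \emph{$N_J=1$, $N_{\mathcal L}=1$, with a quark in the current.} Here $n_q=1$, so Eq.~\eqref{parity} excludes $w=0$. The endpoint regions, in which a meson picks up a soft quark, are power suppressed.

\item \emph{$N_J=1$, $N_{\mathcal L}=1$, with a gluon in the current.} These are $A_{wC}^2$ and $A_{wD}^2$. The sector starts and ends as a boson, so the insertion cannot contain a soft quark. All its interactions are then flavor blind, and it can produce only a flavor singlet. Both amplitudes vanish identically when the mesons are $\pi$, $K$, $\rho$ or $K^*$.

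For a meson with a singlet component, the other sector must carry the flavor $q\bar u$. It belongs to case 3 and decouples. The $O(\lambda)$ insertion contains exactly one soft field strength $n_\mu G^{\mu i}$, with $i$ transverse~\cite{BF}. The soft factor is therefore
\begin{equation}
\langle0|(\chi_{\bar c}^\dagger\Gamma T^a\psi_b)(0)\,Y^{ab}(0,sn)\,n_\mu G^{b,\mu i}(sn)|B_c\rangle ,
\end{equation}
where $Y$ is an adjoint Wilson line and $\Gamma=1$ or $\sigma^k$. For $\Gamma=1$ it vanishes by invariance under rotations about the decay axis. For $\Gamma=\sigma^k$ it vanishes by heavy-quark spin symmetry, since the $B_c$ is a spin singlet. This symmetry is broken at $O(\Lambda_s/m_c)$, so the two amplitudes are power suppressed.

\item \emph{$N_J=2$, $N_{\mathcal L}=0$.} The two fields form a color singlet, $\bar q_nq_n'$ or $B_n^\perp B_n^\perp$, and the soft Wilson lines cancel.
\end{enumerate}

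Only case 3 survives, in both directions. The heavy bilinear is then a local color singlet. Its vacuum matrix element selects $\chi_{\bar c}^\dagger\psi_b$ and equals $f_{B_c}$ up to a short-distance factor.

For nonsinglet mesons the $q$ and $\bar u$ must enter different mesons, and their fields are left-handed. Let $M_1$ contain $q\bar q'$ and let $M_2$ contain $q'\bar u$. A right-handed field $q'$ would give the mesons helicities $-1$ and $+1$, so that $J_3=-2$, which is forbidden. One operator remains, with $P_L=(1-\gamma_5)/2$:
\begin{equation}
(\chi_{\bar c}^\dagger\psi_b)\,(\bar q_n\slashed{\bar n}P_Lq_n')\,(\bar q_{\bar n}'\slashed nP_Lu_{\bar n}).
\end{equation}
Up to relative corrections $O(\Lambda_s/M)$, and to all orders in $\alpha_s$, we obtain
\begin{equation}\label{fact}
A(B_c^-\to M_1M_2)=\frac{G_F}{\sqrt2}V_{cb}V_{uq}^*\,f_{B_c}f_{M_1}f_{M_2}\int_0^1\!dx\,dy\,H(x,y)\,\phi_{M_1}(x)\,\phi_{M_2}(y).
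\end{equation}
Here $x$ and $y$ are the momentum fractions of $\bar q'$ and $q'$, and $\phi_M$ is the twist-two distribution amplitude. For neutral mesons one sums over the flavor assignments. The overall phase is conventional.

The same kernel $H$ serves all pseudoscalar and longitudinal vector mesons, and the transverse amplitudes vanish at this power. The convolution has no endpoint divergence. Such a divergence would have to cancel against a leading-power term with a soft quark, and we have shown that none exists.

Mesons with a singlet component receive two further terms of the form \eqref{fact}. In them the meson is created by a flavor-singlet quark pair or by two gluons.

\subsection{The analysis of the hard kernel}

We now match at $O(\alpha_s)$, keeping the relative momentum. Take $p_b=(E_b,\bm q)$, $p_c=(E_c,-\bm q)$ and $M=E_b+E_c$. The gluon that creates $q'\bar q'$ has momentum $k=xp_1+yp_2$, with $k^2=xyM^2$.

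If this gluon is emitted by a light quark, the $S$-wave heavy current is proportional to $p_1+p_2$. These diagrams cancel by conservation of the light current. Emission from the heavy quarks selects the part $2C_2\,T^a\otimes T^a$ of $H_W$, with the color factor $C_2C_F/N_c^2$. The two meson projectors give $f_{M_1}f_{M_2}/16$ times
\begin{equation}
\mathrm{tr}[\slashed p_1\gamma^\mu\Gamma_L\slashed p_2\gamma^\nu]=4M^2e^\mu e^{*\nu},\qquad e^\mu=\tfrac1{\sqrt2}(0,1,i,0),\quad\Gamma_L=1-\gamma_5 .
\end{equation}
The heavy line is therefore
\begin{equation}
\mathcal H=\bar v_c\left[\frac{\slashed e\,\Gamma_L(\slashed p_b-\slashed k+m_b)\slashed e^*}{k^2-2p_b\cdot k+i0}+\frac{\slashed e^*(\slashed k-\slashed p_c+m_c)\slashed e\,\Gamma_L}{k^2-2p_c\cdot k+i0}\right]u_b .
\end{equation}

The identities $\slashed p_1\slashed e\Gamma_L=\slashed e\Gamma_L\slashed p_2=0$ and $\{\slashed e,\slashed e^*\}=-2$ imply
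\[
\slashed e\,\Gamma_L\slashed k\slashed e^*=2x\,\slashed p_1\Gamma_L,\qquad \slashed e^*\slashed k\slashed e\,\Gamma_L=2y\,\slashed p_2\Gamma_L .
\]
With the Dirac equation and $j^\mu=\bar v_c\gamma^\mu\Gamma_Lu_b$, we find
\begin{equation}
\mathcal H=2\,\frac{(p_b\cdot e^*)(e\cdot j)-x\,p_1\cdot j}{k^2-2p_b\cdot k+i0}-2\,\frac{(p_c\cdot e^*)(e\cdot j)-y\,p_2\cdot j}{k^2-2p_c\cdot k+i0}.
\end{equation}

For a spin singlet, explicit spinors give $j^\mu\propto m_cp_b^\mu+m_bp_c^\mu$. Thus
\begin{equation}
j^\mu=j^0\,(1,\tau\hat{\bm q}),\qquad\tau=\frac{(m_c-m_b)|\bm q|}{m_cE_b+m_bE_c}.
\end{equation}
The angular average of $j^\mu$ is $(j^0,\bm 0)$, so $j^0$ is identified with $f_{B_c}M$.

Set $r=|\bm q|/M$, $\zeta_Q=E_Q/M$ and $\xi=\hat q_3$, and use $|\hat{\bm q}\cdot\bm e|^2=(1-\xi^2)/2$. Averaging over $\hat{\bm q}$ gives $H=\pi\alpha_sC_2(C_F/N_c^2)\,T$, where
\begin{equation}\label{exact}
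\begin{split}
T=\frac1{xy}\int_{-1}^1\frac{d\xi}2\bigg[&\frac{x(1-\xi\tau)-r\tau(1-\xi^2)}{\zeta_b(x+y)-xy-r\xi(x-y)-i0}\\
-&\frac{y(1+\xi\tau)+r\tau(1-\xi^2)}{\zeta_c(x+y)-xy+r\xi(x-y)-i0}\bigg].
\end{split}
\end{equation}
This is exact in $|\bm q|$.

To expand it, define $\kappa=(z_b-z_c)/(2z_bz_c)$. Then $\tau=-\kappa r+O(r^3)$, $\zeta_b=z_b-\kappa r^2+O(r^4)$ and $\zeta_c=z_c+\kappa r^2+O(r^4)$. With $D=z(x+y)-xy-i0$, we obtain
\begin{gather}
T=t_0(x,y;z_b)-t_0(y,x;z_c)+\frac{\langle\bm q^2\rangle}{(m_b+m_c)^2}\big[t_2(x,y;z_b,\kappa)-t_2(y,x;z_c,-\kappa)\big],\label{expand}\\
t_0=\frac1{yD},\qquad
t_2=\frac1{3xy}\left[\frac{2\kappa}{D}+\frac{2\kappa\,x(2x+y)}{D^2}+\frac{x(x-y)^2}{D^3}\right].\label{t2}
\end{gather}
Here $\bm q^2$ has been replaced by the NRQCD ratio
\[
\langle\bm q^2\rangle=\frac{\langle0|\chi_{\bar c}^\dagger(-\frac i2\overleftrightarrow{\bm D})^2\psi_b|B_c\rangle}{\langle0|\chi_{\bar c}^\dagger\psi_b|B_c\rangle}.
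\]
Setting $M=E_b+E_c$ eliminates the operator with a total time derivative through the equation of motion~\cite{GK}.

The two terms with $t_0$ reproduce the twist-two kernel of Ref.~\cite{DG}. The first corresponds to $A_{wB}^2$, and the second contains $A_c^0$. The terms with $t_2$ are the relativistic correction. The bracket in Eq.~\eqref{t2} grows only as $1/(x+y)$ at the origin, and $\phi_{M_1}\phi_{M_2}/(xy)$ is bounded. This correction is therefore free of endpoint divergences too. Operators with additional soft fields do not enter this tree-level matching and are not included below.

It remains to consider the two extra kernels for singlet mesons. The quark kernel needs two gluon exchanges and starts at $\alpha_s^2$. The gluon kernel is $A_{wA}^2$, in which two transverse gluons have momenta $yp_2$ and $(1-y)p_2$.

At $\bm q=0$, the emission of one such gluon $k$ from an external quark $p$ gives $\pm\slashed k\slashed\epsilon^*/(2p\cdot k)$ by the Dirac equation. The momentum fraction cancels in this ratio. A propagator that follows both emissions depends only on their sum $p_2$. Every tree diagram is thus independent of $y$, and Bose symmetry makes their sum symmetric in the two polarizations.

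A pseudoscalar meson couples to the antisymmetric combination. A vector meson does not couple to two gluons, by charge conjugation. Hence $A_{wA}^2=0$ at $O(\alpha_sv^0)$ for $\eta$, $\eta'$, $\omega$ and $\phi$. A similar suppression is known in $J/\psi\to\eta'\gamma$~\cite{Ma}. The $B_c\to\eta'$ form factors of Ref.~\cite{Zhu} arise from a loop and are not in conflict with this.

\section{Numerical Results and Discussion}\label{num}

All numbers below are evaluations of the closed forms in the Appendix.

\subsection{Inputs}

For comparison we use the inputs of Ref.~\cite{Ju}. They are $m_b=4.8$~GeV, $m_c=1.6$~GeV, $M_{B_c}=6.3$~GeV, $\tau_{B_c}=0.51$~ps, $f_{B_c}=0.322$~GeV, $\alpha_s=0.22$, $C_2=-0.184$ and the entries of Table~\ref{inputs}. We also take $|V_{cb}|=0.041$, $|V_{ud}|=0.974$ and $|V_{us}|=0.225$.

These masses give $z_c=1/4$ and $\kappa=4/3$. The ratio $m_b/m_c=3$ is one of those excluded in Sec.~\ref{Ac}. This is immaterial at $O(\alpha_s)$, where the amplitude is analytic in $z_c$ at this point.

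The distribution amplitudes are $\phi_M(x)=6x(1-x)\sum_{i=0}^2a_iC_i^{3/2}(2x-1)$, with $a_0=1$. The listed $a_1$ refers to the momentum fraction of the strange parton. It enters with the opposite sign for $M_1=\bar K^{(*)0}$, where $x$ is the fraction of $\bar d$.

\begin{table}[h]
\caption{Decay constants and Gegenbauer moments.}\label{inputs}
\begin{tabular}{c|ccc}\hline\hline
 &$\pi$&$K$&$K^*$\\\hline
$f_M$ (GeV)&0.130&0.156&0.217\\
$a_1$&0&0.0583&0.0716\\
$a_2$&0.136&0.175&0.145\\\hline\hline
\end{tabular}
\end{table}

\subsection{Numerical results}

The convolution takes the form
\begin{equation}\label{Tij}
\int dx\,dy\,T\,\phi_{M_1}\phi_{M_2}=\sum_{i,j}a_i^{M_1}a_j^{M_2}\left[T^{(0)}_{ij}+\frac{\langle\bm q^2\rangle}{(m_b+m_c)^2}T^{(2)}_{ij}\right].
\end{equation}
Table~\ref{coef} lists the coefficients. Table~\ref{amp} gives the amplitudes $A=A^{(0)}+A^{(2)}\langle\bm q^2\rangle/\mathrm{GeV}^2$ for the five channels of Ref.~\cite{Ju}. It also gives $\mathrm{Br}=\tau_{B_c}|A|^2/(16\pi M_{B_c})$.

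\begin{table}[h]
\caption{Coefficients in Eq.~\eqref{Tij} for $z_c=1/4$.}\label{coef}
\begin{tabular}{c|ccc}\hline\hline
 &$j=0$&$j=1$&$j=2$\\\hline
$T^{(0)}_{0j}$&$-22.88-22.47i$&$14.88-9.30i$&$11.39+15.31i$\\
$T^{(0)}_{1j}$&$50.95$&$-3.23+13.95i$&$-10.39+10.15i$\\
$T^{(0)}_{2j}$&$-34.82+22.07i$&$4.26+13.95i$&$-27.07-18.21i$\\\hline
$T^{(2)}_{0j}$&$154+270i$&$-531-114i$&$484-313i$\\
$T^{(2)}_{1j}$&$-621-282i$&$685-274i$&$-218+253i$\\
$T^{(2)}_{2j}$&$800-303i$&$-229+235i$&$505+539i$\\\hline\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Amplitudes in $10^{-10}$~GeV and branching ratios in $10^{-9}$. $\mathrm{Br}_0$ and $\mathrm{Br}_1$ correspond to $\langle\bm q^2\rangle=0$ and $1~\mathrm{GeV}^2$.}\label{amp}
\begin{tabular}{c|c|cc|cc}\hline\hline
 &$b$ emission only&$A^{(0)}$&$A^{(2)}$&$\mathrm{Br}_0$&$\mathrm{Br}_1$\\\hline
$K^-K^0$&$-4.33$&$11.7+8.1i$&$-3.9-1.9i$&5.0&2.5\\
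$K^{*-}K^0$&$-5.70$&$16.2+11.6i$&$-5.0-2.7i$&9.8&5.1\\
$K^-K^{*0}$&$-5.93$&$15.0+11.7i$&$-4.8-2.7i$&8.9&4.5\\
$\pi^-\bar K^0$&$-0.89$&$2.9+1.6i$&$-0.94-0.46i$&0.27&0.13\\
$\pi^-\bar K^{*0}$&$-1.24$&$4.0+2.3i$&$-1.25-0.67i$&0.51&0.25\\\hline\hline
\end{tabular}
\end{table}

First, the $b$-emission column agrees with $A_{wB}^2$ of Ref.~\cite{Ju} within $6\%$. The complete leading amplitude is $3.2$ to $3.7$ times larger in modulus, and its real part has the opposite sign. The dominant term is thus charm emission, which Sec.~\ref{Ac} shows to be calculable.

Second, the relativistic correction is destructive in all five channels. For $\langle\bm q^2\rangle=1~\mathrm{GeV}^2$, the typical value quoted in Ref.~\cite{Ju}, it lowers the moduli by about $30\%$. This value is only illustrative, because $\langle\bm q^2\rangle$ is scheme dependent and tied to the quark masses~\cite{GK}. The term $2\kappa/D$ in Eq.~\eqref{t2} supplies $144$ of the real part $154$ of $T^{(2)}_{00}$. It comes from transverse motion, which a smearing in one momentum fraction does not describe.

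Third, the absolute rates are proportional to $(\alpha_sC_2)^2$ and depend strongly on the renormalization scale. The one-loop kernel, in which the large coefficient $C_1$ first appears, is not calculated here. Neither are the twist-three terms. The ratio $A^{(2)}/A^{(0)}$ does not depend on $\alpha_sC_2$.

\section{Conclusion}

We have shown that, for generic $m_b/m_c$ and to all orders in $\alpha_s$, the leading-power amplitude for $B_c\to M_1M_2$ factorizes as in Eq.~\eqref{fact}. The on-shell charm region is not pinched, and $A_c^0$ is part of the hard kernel. The amplitudes $A_{wC}^2$ and $A_{wD}^2$ are absent for nonsinglet mesons and power suppressed for singlet ones. The three unknown matrix elements of Ref.~\cite{Ju} are therefore not needed, and the one-gluon model of Ref.~\cite{DG} is, at twist two, the first term of a systematic expansion.

We have also obtained the $O(\alpha_s)$ kernel for arbitrary relative momentum. Its $O(v^2)$ term is finite, and for a typical value of $\langle\bm q^2\rangle$ it reduces the rates by about one half.

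\appendix
\section{Details of the convolution integrals}

Let $0<z<1$ with $z\ne1/2$, and put $\bar z=1-z$, $a=\bar z/z+i0$ and $\ell=\ln(1-a)$. Define
\begin{equation}
J_{mn}=J_{nm}=\int_0^1dx\,dy\,\frac{x^my^n}{D},\qquad e_n=\int_0^1\frac{y^n\,dy}{z-\bar zy-i0}.
\end{equation}
A recursion for the $J_{mn}$ was given in Ref.~\cite{Ju}. The shorter one below needs a single dilogarithm.

With $h=xy/(x+y)$ and $\theta=x/(x+y)$, we have $D=(x+y)(z-h-i0)$ and $dx\,dy/(x+y)=dh\,d\theta/[\theta(1-\theta)]$. The range is $h<\theta<1-h$. Integrating over $\theta$ and substituting $u=h/(1-h)$ gives
\begin{equation}
J_{00}=-2\int_0^1du\,\ln u\left[\frac1{1+u}+\frac a{1-au}\right]=\frac{\pi^2}6+2\,\mathrm{Li}_2(a).
\end{equation}
The $y$ integral in $J_{m0}$ is $\ln[(1-ax)/x]/(z-x)$. Hence $zJ_{m0}-J_{m+1,0}=\int_0^1dx\,x^m\ln[(1-ax)/x]$, that is,
\begin{equation}
J_{m+1,0}=zJ_{m0}-\frac1{m+1}\Big[(1-a^{-m-1})\,\ell-\sum_{j=1}^m\frac{a^{j-m-1}}j\Big].
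\end{equation}
Cancelling the denominators gives the remaining integrals:
\begin{gather}
J_{m+1,n+1}=z(J_{m+1,n}+J_{m,n+1})-\frac1{(m+1)(n+1)},\\
e_0=-\ell/\bar z,\qquad\bar z\,e_{n+1}=z\,e_n-\frac1{n+1}.
\end{gather}

Now write $F(x)=\phi_{M_1}(x)=\sum_{m\ge1}F_mx^m$ and $G(y)=\phi_{M_2}(y)/y=\sum_{n\ge0}G_ny^n$. The convolution of $t_0$ is
\begin{equation}
K_0(z)=\sum_{m,n}F_mG_nJ_{mn}.
\end{equation}
For $t_2$, extend $F$ and $G$ by zero beyond $1$ and consider
\begin{equation}
\Psi(\alpha,\beta)=\int_0^\infty\!dx\,dy\,\frac{F(x)G(y)}{\alpha x+\beta y-xy-i0}=\int_0^\infty\!dx\,dy\,\frac{F(\beta x)G(\alpha y)}{x+y-xy-i0}.
\end{equation}
By the first form, the last two terms of Eq.~\eqref{t2} integrate to
\[
\Big[-\tfrac23\kappa\,(2\partial_\alpha+\partial_\beta)+\tfrac16(\partial_\alpha-\partial_\beta)^2\Big]\Psi\Big|_{\alpha=\beta=z}.
\]
By the second form, $z^k\partial_\beta^k$ replaces $F$ by $x^kF^{(k)}$, and $z^k\partial_\alpha^k$ replaces $G$ by $y^kG^{(k)}$. Since $F(1)=G(1)=0$, only the second derivatives have boundary terms. They are $-F'(1)\delta(1-x)$ and $-G'(1)\delta(1-y)$. The convolution of $t_2$ is therefore
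\begin{equation}\label{K2}
\begin{split}
K_2(z,\kappa)=\sum_{m,n}F_mG_n\bigg\{&\left[\frac{(m-n)^2-m-n}{6z^2}-\frac{2\kappa(m+2n)}{3z}\right]J_{mn}\\
&+\frac{2\kappa}3J_{m-1,n}-\frac{m\,e_n+n\,e_m}{6z^2}\bigg\}.
\end{split}
\end{equation}
The charm terms of Eq.~\eqref{expand} follow by exchanging the two mesons and taking $(z,\kappa)\to(z_c,-\kappa)$.

For asymptotic distribution amplitudes,
\begin{equation}
K_0=18\Big[2z(1-3z\bar z)J_{00}-(1-6z\bar z)\frac{1-2z}{\bar z}\,\ell+1-3z\Big].
\end{equation}
As $z\to1$ this tends to $6(\pi^2-9)$, the $b$-emission integral of the $B$-meson annihilation amplitude~\cite{BBNS}. The values $J_{00}(\frac34)=2.377361$ and $J_{00}(\frac14)=6.285295+6.902785i$ give
\begin{align*}
K_0(\tfrac34)&=7.407,&K_0(\tfrac14)&=30.288+22.467i,\\
K_2(\tfrac34,\tfrac43)&=47.85,&K_2(\tfrac14,-\tfrac43)&=-106.23-270.31i.
\end{align*}
The differences within each row are $T^{(0)}_{00}$ and $T^{(2)}_{00}$ in Table~\ref{coef}.

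\end{document}
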